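\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\vac}{{\bf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\End{\mathrm{End}}
\def\Res{\mathrm{Res}}
\def\CYB{\mathrm{CYB}}
\def\ad{\mathrm{ad}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Quantization and dequantization of\\[3pt] vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we describe all formal quantum deformations of a class of vertex algebras. The class contains every strongly rational vertex operator algebra, and every finitely generated vertex operator algebra of CFT type on which the weight one space acts faithfully by zero modes. We prove that every classical $r$-matrix on such an algebra can be quantized, which answers a question of Etingof and Kazhdan for this class. Conversely, we prove that every quantum vertex algebra with such a classical limit is a twist of an ordinary vertex algebra over $\C[[\hbar]]$. More precisely, we construct a bijection, compatible with isomorphisms, between quantum deformations and ordinary deformations equipped with a classical $r$-matrix.
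\end{abstract}

\section{Introduction}

In \cite{LTW}, Li, Tan and Wang attached a quantum vertex algebra to the Clifford-like algebra of Jing and Nie. A key step there is a realization of the quantum fields on the free fermion vertex superalgebra, in the form
$$\tilde{Y}(x)=Y(a,x)\Delta(x),\qquad \tilde{Y}^{*}(x)=Y(b,x)\Delta(x)^{-1},$$
where $\Delta(x)$ is a pseudo-automorphism. Thus ordinary vertex operators become quantum ones when they are composed with a correcting operator. Deformations of this kind also appear in \cite{B}, \cite{Li-h} and \cite{JKLT}. These examples raise two general questions. In which directions can a given vertex algebra be deformed into a quantum vertex algebra? Does every such deformation come from an ordinary vertex algebra by a correction of its vertex operators?

The first question goes back to Etingof and Kazhdan \cite{EK5}. The braiding $S(z)=1+\hbar s(z)+\cdots$ of a quantum vertex algebra induces a {\em classical $r$-matrix} $s(z)$ on its classical limit, and they asked in \cite[\S 1.5]{EK5} whether every classical $r$-matrix arises in this way. They quantized constant $r$-matrices, certain $r$-matrices with commuting components, and the rational, trigonometric and elliptic $r$-matrices on the affine vertex algebra of $\mathfrak{sl}_N$. They also noted that the last construction extends to other simple Lie algebras. Later constructions, such as \cite{BJK}, \cite{Kz}, \cite{Ko} and \cite{AN}, are likewise tied to particular quantum groups. We know of no earlier general theorem that treats all $r$-matrices on a vertex operator algebra, or that describes all of its quantizations.

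In this paper, we answer both questions for the vertex algebras $V$ which are finitely generated, have center $\C\vac$, and have no nonsplit self-extension as a $V$-module. These include all strongly rational vertex operator algebras, the Virasoro vertex operator algebras, and the affine and principal $W$-algebras of simple Lie algebras at noncritical levels. We prove that {\em every} classical $r$-matrix on $V$ can be quantized. Moreover, we construct a bijection
$$\left\{\begin{array}{c}\text{vertex algebra deformations $Y$ of $V$}\\ \text{over $\C[[\hbar]]$, with a classical $r$-matrix $s$}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{quantum vertex algebras}\\ \text{with classical limit $V$}\end{array}\right\}$$
which is compatible with isomorphisms (Theorem \ref{main}). It has the form
\begin{equation}\label{twist}
Y_{\hbar}(z)=Y(z)J(z),\qquad S(z)=J(z)^{-1}J^{21}(-z),
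\end{equation}
where $J(z)=1-\frac{\hbar}{2}s(z)+\cdots$ acts on the tensor square. The Heisenberg vertex operator algebras have self-extensions, and the theorem does not cover them. We work throughout with purely even algebras.

We now outline the proof. A constant solution of the classical Yang-Baxter equation is quantized by the universal twist of \cite{EK1} and \cite{E}, which is a series of arrow diagrams. This series cannot be evaluated on $s(z)$, because an arrow joining a strand to itself calls for the value $s(0)$, while $s(z)$ may have poles of unbounded order. We introduce the notion of a {\em regularization} $\rho$ of $s$, which replaces $s(0)$ and is compatible with operator products. We show that if $\rho$ satisfies the classical Yang-Baxter equation, then the universal twist yields a quantum vertex algebra. The use of one Yang-Baxter structure spread over several points is inspired by the factored Lie bialgebras of \cite{EK3}.

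A regularization exists because $V$ has no self-extensions, but in general it satisfies the Yang-Baxter equation only up to an anomaly. We cancel the anomaly by adjoining a central variable $u$ and adding $\partial/\partial u$ to $\rho$. This is an operator version of adjoining the derivation to an affine Lie algebra, or of the double extension of \cite{MR}. We then show that the universal twist can be chosen so that its value commutes with $u$, which allows us to set $u=0$. All of this is done over the rings $\C[t]/(t^m)$, so that the construction can be inverted order by order. The idea for this last step comes from the argument of Enriquez and Etingof \cite{EE} for quantization functors.

The sections are arranged as follows. Section 2 contains the definitions and describes our class of vertex algebras. In Section 3, we recall the algebras of arrow diagrams and normalize the universal twist. In Section 4, we construct quantum vertex algebras from regularizations. In Section 5, we cancel the anomaly and prove the main theorem.

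\section{Preliminaries}

In this section, we recall quantum vertex algebras and pseudo-derivations from \cite{EK5}, in a form suited to change of base ring, and we introduce our hypothesis on $V$.

The letter $R$ denotes a finite-dimensional commutative $\C$-algebra. Linear maps and tensor products are over $R$, and vertex algebras over $R$ are free as $R$-modules. We distinguish $U\otimes R((z))$ from the larger space $U((z))$. An expression $f(w\pm z)$ is expanded in nonnegative powers of $z$. We write $Y(z)(a\otimes b)=Y(a,z)b=\sum_n a_nb\,z^{-n-1}$. The factors of $V^{\otimes n}$ are called {\em slots}, and superscripts show the slots in which an operator acts. Set
$$\CYB(s)=[s^{12},s^{13}]+[s^{12},s^{23}]+[s^{13},s^{23}].$$
If $s$ depends on $z$ and no argument is shown, then $s^{ij}$ stands for $s^{ij}(z_i-z_j)$.

\begin{definition}\label{defq}
Let $h\in R$. An {\em $h$-quantum vertex algebra over $R$} is a free $R$-module $V$ with a vector $\vac$ and linear maps
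$$Y(z):V\otimes V\to V((z)),\qquad s(z):V\otimes V\to V\otimes V\otimes R((z)),$$
satisfying the following conditions, where $Tv=v_{-2}\vac$ and $S(z)=1+hs(z)$.
\begin{itemize}
\item[(Q1)] $Y(\vac,z)=1$, \ $Y(v,z)\vac\in v+zV[[z]]$, \ and $[T,Y(v,z)]=\frac{d}{dz}Y(v,z)$.
\item[(Q2)] For $a,b\in V$ there is $k\ge 0$ such that for all $c\in V$,
$$(z_1-z_2)^kY(z_1)(1\otimes Y(z_2))S^{12}(a\otimes b\otimes c)=(z_1-z_2)^kY(b,z_2)Y(a,z_1)c.$$
\item[(Q3)] $[T^1,s(z)]=-\frac{d}{dz}s(z)$.
\item[(Q4)] $s(z)+s^{21}(-z)+hs^{21}(-z)s(z)=0$.
\item[(Q5)] $\CYB(s)+h(s^{12}s^{13}s^{23}-s^{23}s^{13}s^{12})=0$.
\item[(Q6)] $s(w)(Y(z)\otimes 1)=(Y(z)\otimes 1)\big(s^{13}(w+z)+s^{23}(w)+hs^{23}(w)s^{13}(w+z)\big)$.
\end{itemize}
If $h=0$, then $V$ is a vertex algebra. In this case $s$ is called a {\em classical $r$-matrix} and $(V,s)$ a {\em quasiclassical vertex algebra}.
\end{definition}

A {\em quantum vertex algebra over $R[[\hbar]]$} is a module $U[[\hbar]]$, with $U$ free over $R$, carrying compatible $\hbar$-quantum vertex algebra structures modulo all powers of $\hbar$. As $\hbar$ is not a zero divisor, (Q4)--(Q6) are then equivalent to
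\begin{gather*}
S^{21}(-z)S(z)=1,\qquad S^{12}S^{13}S^{23}=S^{23}S^{13}S^{12},\\
S(w)(Y(z)\otimes 1)=(Y(z)\otimes 1)S^{23}(w)S^{13}(w+z).
\end{gather*}
For $R=\C$ this is exactly the notion of quantum VOA of \cite{EK5}. Reduction modulo $\hbar$ gives a quasiclassical vertex algebra, of which the given algebra is called a {\em quantization}. Vertex algebras and quasiclassical vertex algebras over $\C[[\hbar]]$ are understood in the same $\hbar$-adic sense.

\begin{definition}
Let $V$ be a vertex algebra over $R$, let $A$ be an operator on $V^{\otimes n}$, possibly with coefficients in $R((w))$, and let $A'(z)$ be a series of such operators. We say that $A$ {\em implements $A'(z)$ in slot $1$} if
$$A\,(Y(z)\otimes 1^{\otimes (n-1)})=(Y(z)\otimes 1^{\otimes (n-1)})\big(A'(z)^{02\cdots n}+A^{12\cdots n}\big),$$
where $Y(z)$ multiplies slots $0$ and $1$. The definition for the other slots is the same.
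\end{definition}

For $n=1$ this reads $[A,Y(a,z)]=Y(A'(z)a,z)$. In all our uses, $A'(z)$ applied to a given tensor is a Laurent series involving only finitely many basis vectors in the slot concerned, so the right-hand side exists. Taking $\vac$ as the second argument of $Y(z)$ shows that $A$ determines $A'(z)$. In particular, $A'(z)=0$ exactly when $A$ commutes with all vertex operators in that slot.

The following {\em commutator rule} is immediate. Let $A$ implement $A'$ in slot $i$. If $B$ does not involve slot $i$, then $[A,B]$ implements $[A',B]$. If $B$ implements $B'$ in slot $i$ and shares no other slot with $A$, then $[A,B]$ implements $[A',B']$. Note that a derivation, such as $T$, implements itself.

A {\em pseudo-derivation} is a linear map $X(w):V\to V\otimes R((w))$ which implements $X(w+z)$ and satisfies $[T,X(w)]=-\frac{d}{dw}X(w)$. Its kernel is a vertex subalgebra, and in particular contains $\vac$.

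\begin{definition}
A vertex algebra $V$ over $\C$ satisfies {\em condition} (H) if it is finitely generated, its center is $\C\vac$, and every exact sequence $0\to V\to E\to V\to 0$ of $V$-modules splits. No grading is required of $E$.
\end{definition}

\begin{prop}\label{examples}
Let $V=\bigoplus_{n\ge 0}V_{(n)}$ be a vertex operator algebra with $V_{(0)}=\C\vac$. Then $V$ satisfies {\rm (H)} in each of the following cases.
\begin{itemize}
\item[\rm (a)] $V$ is rational and $C_2$-cofinite.
\item[\rm (b)] $V$ is finitely generated, and $v_0\ne 0$ for every nonzero $v\in V_{(1)}$.
\end{itemize}
\end{prop}

\begin{proof}
A central vector is killed by $L(0)$, so the center is $\C\vac$. In case (a), $V$ is finitely generated by \cite{GN} and all its weak modules are semisimple by \cite{ABD}.

In case (b), let $e\in E$ lift $\vac$. Subtracting a vector of the submodule $V$, we may assume that $L(0)e\in V_{(0)}$. Then $v=L(-1)e$ lies in $V_{(1)}$. For $a\in V$, skew symmetry gives
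$$\frac{d}{dz}\big(e^{zL(-1)}Y_E(a,-z)e\big)=e^{zL(-1)}Y(a,-z)v=Y(v,z)a.$$
Taking residues we get $v_0=0$, so $v=0$. Hence $e$ is vacuum-like, and $a\mapsto a_{-1}e$ splits the sequence (see \cite[\S 4.7]{LL}).
\end{proof}

The condition on zero modes in (b) holds whenever the Lie algebra $V_{(1)}$ is zero or semisimple. This covers the nonrational examples named in the introduction.

\begin{lem}\label{H}
Let $V$ be a vertex algebra over $R=\C[t]/(t^m)$ such that $V/tV$ satisfies {\rm (H)}. Then $V$ is finitely generated, and the following hold.
\begin{itemize}
\item[\rm (a)] An operator on $V$ commuting with all vertex operators is a scalar in $R$.
\item[\rm (b)] Every pseudo-derivation $X(z)$ is implemented by some $\xi\in\End\, V$.
\item[\rm (c)] There is a linear map $\chi:V\to R$ with $\chi(\vac)=1$ and $\chi T=0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $t$ is nilpotent, lifts of generators of $V/tV$ generate $V$, and lifts of a basis form a basis.

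(a) For $m=1$, such an operator $\xi$ satisfies $\xi a=a_{-1}\xi\vac$ with $\xi\vac$ central, so it is a scalar. In general, if $\xi=t^j\xi'$ with $j<m$, then $\xi'$ is a scalar modulo $t$. Subtract $t^j$ times this scalar and repeat.

(b) Put $\psi(a,z)=Y(X(z)a,z)$ and let $\epsilon^2=0$. The map $P(w)=1+\epsilon X(w)$ satisfies $P(w)Y(a,z)=Y(P(w+z)a,z)P(w)$ and fixes $\vac$. Hence $Y(P(z)a,z)=Y(a,z)+\epsilon\psi(a,z)$ is a $V$-module structure on $V\oplus\epsilon V$ (see \cite{Li-p}). In other words, $\psi$ satisfies the linearized module axioms. If a solution of these linear equations has the form $t^j\psi'$ with $j<m$, then $\psi'$ defines a self-extension of $V/tV$. This extension splits, so $\psi'(a,z)\equiv[\xi,Y(a,z)]$ modulo $t$ for some $\xi$. Subtract $[t^j\xi,Y(a,z)]$ and repeat.

(c) If $v\in V/tV$ and $Tv\in\C\vac$, then $Y(v,z)$ is a polynomial in $z$. So $v$ is central and lies in $\C\vac$. Consequently, if $\{\vac\}\cup\{v_i\}$ is a basis of $V$, then $\vac$ and the $Tv_i$ are linearly independent modulo $t$. They therefore extend to a basis of $V$, and we take $\chi$ to be the coefficient of $\vac$.
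\end{proof}

\section{Algebras $\A_n$ of arrow diagrams}

In this section, we recall the universal algebras of Enriquez in the language of arrow diagrams (cf. \cite{P}). We then show that the universal twist can be normalized in the way needed in Section 5.

An {\em arrow diagram} consists of $n$ oriented strands and finitely many arrows with distinct endpoints on the strands. Only the order of the endpoints on each strand matters. A {\em time order} is a total order of all the endpoints which extends the order on each strand and puts every tail before its head. A diagram is {\em acyclic} if it has a time order, and {\em normal} if on each strand all tails precede all heads. The product $\Gamma\Gamma'$ is $\Gamma'$ followed by $\Gamma$. We write $r^{pq}$ for an arrow with head at $p$ and tail at $q$. An arrow with both ends on one strand is called a {\em loop}.

\begin{definition}
The algebra $\A_n$ is the $\C$-span of the acyclic diagrams on $n$ strands, modulo the relations
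\begin{equation}\label{6T}
[r^{pq},r^{pl}]+[r^{pq},r^{ql}]+[r^{pl},r^{ql}]=0.
\end{equation}
Here the two arrows are added to a fixed time-ordered diagram, in three disjoint empty intervals $l,q,p$ which occur in this order in time. The intervals need not lie on different strands. We grade $\A_n$ by the number of arrows and denote its completion by $\hat\A_n$.
\end{definition}

The normal diagrams span $\A_n$. Indeed, count the pairs consisting of a head and a later tail. If there is such a pair, then there is one that is adjacent in time. If its members lie on different strands, exchange them in the time order. Otherwise the diagram is the term $r^{pq}r^{ql}$ of a relation (\ref{6T}), whose other five terms have fewer such pairs.

Reading tails as coactions and heads as actions maps $\A_n$ to the endomorphism algebra of the tensor product of $n$ universal Drinfeld-Yetter modules. By \cite{ATL}, the normal diagrams form a basis of that algebra, and that algebra is the universal algebra $(U(\g)^{\otimes n})_{\rm univ}$ of \cite{E}. Hence $\A_n$ is this same algebra, and {\em the normal diagrams form a basis of $\A_n$}.

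We use the standard algebra homomorphisms between the $\A_n$. For instance, $\Gamma^{12,3}$ is obtained from $\Gamma\in\A_2$ by doubling the first strand and summing over all ways to distribute its endpoints between strands $1$ and $2$. Thus $\Gamma^{12,3}=\Gamma^{21,3}$. The homomorphism $\varepsilon_i$ removes strand $i$ if it has no endpoints, and kills the diagram otherwise. Put $\omega^{ij}=r^{ij}+r^{ji}$. The following result is from \cite{EK1} and \cite{E}; we have changed the sign of every arrow.

\begin{thm}\label{EKtwist}
There is $J=1-\frac12r^{12}+\cdots\in\hat\A_2$ such that $\varepsilon_1J=\varepsilon_2J=1$ and
\begin{equation}\label{cocycle}
\Phi\, J^{12,3}J^{1,2}=J^{1,23}J^{2,3},
\end{equation}
where $\Phi$ is a series in $\omega^{12},\omega^{23}$ with $\varepsilon_i\Phi=1$ for $i=1,2,3$.
\end{thm}

Let $\partial_i\Gamma$ be the sum of the diagrams obtained from $\Gamma$ by deleting one loop on strand $i$. This operation respects (\ref{6T}), because the terms in which one of the two added arrows is deleted cancel within each commutator. So $\partial_i$ is a derivation of $\A_n$ of degree $-1$. It is compatible with doubling; for example, $\partial_1(\Gamma^{12,3})=\partial_2(\Gamma^{12,3})=(\partial_1\Gamma)^{12,3}$. We have:

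\begin{prop}\label{gauge}
There is $J=1-\frac12r^{12}+\cdots\in\hat\A_2$ such that
$$\varepsilon_1J=\varepsilon_2J=1,\qquad \partial_1J=\partial_2J=0,$$
and $J^{12,3}J^{1,2}\equiv J^{1,23}J^{2,3}$ modulo the closed ideal generated by $\omega^{12}$ and $\omega^{23}$.
\end{prop}

\begin{proof}
Take $J$ from Theorem \ref{EKtwist}, and put $a=\varepsilon_1\partial_1J$ and $b=\varepsilon_2\partial_2J$. These are elements of $\hat\A_1$ without constant term. Note that $\partial_i\Phi=0$. Applying $\varepsilon_i\partial_i$ to (\ref{cocycle}) for $i=1,3,2$ in turn, we get
\begin{equation}\label{ab}
\partial_1J=a^{12}J-Ja^1,\qquad \partial_2J=b^{12}J-Jb^2,\qquad \partial_1J+Jb^1=\partial_2J+Ja^2.
\end{equation}
Hence $c=a-b$ satisfies $c^{12}J=J(c^1+c^2)$. If $c\neq 0$, its lowest term $x$ has positive degree and satisfies $x^{12}=x^1+x^2$. Write $x$ in the normal basis. The part of $x^{12}$ with all heads on strand $1$ and all tails on strand $2$ determines $x$, while this part of $x^1+x^2$ is zero. Thus $x=0$, and so $a=b$.

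The derivation $\partial=\partial_1$ of $\A_1$ is surjective. Indeed, if $\kappa$ is the diagram with one arrow, then $\partial\kappa=1$, and $\sum_{j\ge0}(-1)^j\kappa^{j+1}\partial^jy/(j+1)!$ is a preimage of $y$. We can therefore solve $\partial g=-ga$ degree by degree, with $g-1$ of order at least $2$. Put $J'=g^{12}J(g^1g^2)^{-1}$. As $\partial(g^{-1})=ag^{-1}$, the first two equations of (\ref{ab}) give $\partial_1J'=\partial_2J'=0$. Also $\varepsilon_iJ'=1$, and $J'$ satisfies (\ref{cocycle}) with $\Phi$ replaced by its conjugate under $g^{123}$. So $J'$ has the required properties.
\end{proof}

From now on we fix such an element $J=\sum_{k\ge0}J_k$, where $J_k$ has degree $k$.

\section{Regularized $r$-matrices and quantum vertex algebras}

In this section, we introduce regularizations, use them to evaluate arrow diagrams on a vertex algebra, and obtain quantum vertex algebras.

Let $V$ be a vertex algebra over $R$, and let $s(z):V\otimes V\to V\otimes V\otimes R((z))$ satisfy (Q3), (Q4) and (Q6) with $h=0$. Then $s(w)$ commutes with $T^1+T^2$, implements $s(w+z)$ in slot $1$, and implements $s(w-z)$ in slot $2$. Its matrix entries with respect to slot $2$ are pseudo-derivations.

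\begin{definition}
A {\em regularization} of $s$ is an operator $\rho$ on $V\otimes V$ such that
\begin{itemize}
\item[(R1)] for $v\in V$, the map $a\mapsto\rho(a\otimes v)$ is a finite tensor $\delta(v)\in(\End\, V)\otimes V$, and $\delta(\vac)=0$;
\item[(R2)] $[T^1+T^2,\rho]=0$;
\item[(R3)] $\rho$ implements $s(z)$ in slot $1$;
\item[(R4)] $\rho$ implements $\rho_z=e^{zT^1}\rho\, e^{-zT^1}$ in slot $2$.
\end{itemize}
We call $\rho$ {\em flat} if $\CYB(\rho)=0$.
\end{definition}

\begin{lem}\label{descent}
Let $\rho$ be a regularization of $s$, and set
$$B(x)=[s^{12}(x),s^{13}(x)]+[s^{12}(x)+s^{13}(x),\rho^{23}].$$
Then $\CYB(\rho)$ implements $B(z)$ in slot $1$. In slot $2$, $B(x)$ implements $\CYB(s)$ evaluated at $(z_1,z_2,z_3)=(x,z,0)$. In particular, if $\rho$ is flat, then $B(x)=0$ and $s$ is a classical $r$-matrix.
\end{lem}

\begin{proof}
Apply the commutator rule to each of the three commutators, using (R3) and the fact that $s(x)$ implements $s(x-z)$ in slot $2$. The last assertion holds because an operator determines the series that it implements.
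\end{proof}

Let $\g$ be the module of those $\xi\in\End\, V$ which implement a pseudo-derivation, denoted by $X_\xi$. By (R3), $\delta(v)=\sum v^{[1]}\otimes v^{[0]}$ lies in $\g\otimes V$. Put $\xi_z=e^{zT}\xi e^{-zT}$. By the commutator rule, $\xi_z\in\g[[z]]$ and $X_{\xi_z}(w)=X_\xi(w-z)$. We have
\begin{align}
\delta(Y(a,z)b)&=\sum (a^{[1]})_z\otimes Y(a^{[0]},z)b+\sum b^{[1]}\otimes Y(a,z)b^{[0]},\label{f1}\\
\xi\, Y(a,z)b&=Y(X_\xi(z)a,z)b+Y(a,z)\xi b,\label{f2}\\
\xi_z\,Y(a,z)b&=Y(\xi a,z)b+Y(a,z)X_\xi(-z)b,\label{f3}\\
X_\xi(w)Y(a,z)b&=Y(X_\xi(w+z)a,z)b+Y(a,z)X_\xi(w)b.\label{f4}
\end{align}
Here (\ref{f1}) is (R4), while (\ref{f2}) and (\ref{f4}) hold by definition. Equation (\ref{f3}) follows from (\ref{f2}) and the skew symmetry $Y(a,z)b=e^{zT}Y(b,-z)a$.

For the rest of this section, $\rho$ is flat. Let $\mathcal{O}_n$ be the ring of power series over $R$ in the differences $z_i-z_j$ $(1\le i<j\le n)$, with these differences inverted. To a time-ordered diagram $\Gamma$ we attach an $\mathcal{O}_n$-linear operator $\<\Gamma\>(z_1,\dots,z_n)$ on $V^{\otimes n}\otimes\mathcal{O}_n$, by reading the endpoints in order. At a tail on strand $j$, apply $\delta$ in slot $j$ and keep the resulting $\xi\in\g$. At the corresponding head, say on strand $i$, apply in slot $i$ the operator $\xi$ if $i=j$, and $X_\xi(z_i-z_j)$ if $i\ne j$.

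Set $s_{ii}=\rho$, and $s_{ij}=s(z_i-z_j)$ for $i\ne j$. In a basis of $V$, the operator $\<\Gamma\>$ is a sum over the labelings of the segments of the strands by basis vectors. Each arrow from strand $j$ to strand $i$ contributes a matrix entry of $s_{ij}$ as a factor. For given input labels only finitely many terms are nonzero, by induction on time. This description shows that $\<\Gamma\>$ does not depend on the time order. For $n=2$ we write $\<\Gamma\>(z)=\<\Gamma\>(z,0)$.

\begin{lem}\label{eval}
\begin{itemize}
\item[\rm (a)] The map $\Gamma\mapsto\<\Gamma\>$ is an algebra homomorphism on $\A_n$, and it kills $\omega^{ij}$ for $i\neq j$.
\item[\rm (b)] $[T^i,\<\Gamma\>]=-\frac{\partial}{\partial z_i}\<\Gamma\>$.
\item[\rm (c)] If $\Gamma$ has an endpoint on strand $i$, then $\<\Gamma\>$ kills every tensor with $\vac$ in slot $i$.
\item[\rm (d)] Fix $\Gamma\in\A_3$ and $a,b\in V$. As $c$ varies, $\<\Gamma\>(a\otimes b\otimes c)$ involves only finitely many basis vectors in slots $1$ and $2$, and its pole along $z_1=z_2$ has bounded order.
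\end{itemize}
\end{lem}

\begin{proof}
(a) Multiplicativity is clear, and $\<\omega^{ij}\>=0$ by (Q4). Consider a relation (\ref{6T}) with $p,q,l$ on strands $i,j,k$. Fix all labels except those internal to the three intervals. The six terms then add up to a multiple of a matrix entry of
$$[s_{ij}^{12},s_{ik}^{13}]+[s_{ij}^{12},s_{jk}^{23}]+[s_{ik}^{13},s_{jk}^{23}].$$
This is $\CYB(\rho)$ if $i=j=k$, and $\CYB(s)$ if $i,j,k$ are distinct. In the remaining cases $j=k$, $i=k$ and $i=j$, by (Q4) it equals $B(z_i-z_j)$, $-B(z_j-z_i)^{213}$ and $B(z_k-z_i)^{312}$, respectively. All of these vanish by Lemma \ref{descent}.

(b) Move $T$ along strand $i$ and group the resulting commutators by arrows. A loop contributes zero by (R2). Any other arrow contributes minus its $z_i$-derivative, by (Q3) and (Q4).

(c) The first endpoint on strand $i$ is a tail, or the head of an arrow from another strand. Now use $\delta(\vac)=0$ and $X_\xi(w)\vac=0$.

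(d) By induction on time, the labels on strands $1$ and $2$ stay in a finite set that is independent of $c$. At a tail this follows from (R1). At the head of an arrow from strand $1$ or $2$, only finitely many operators $\xi$ occur. For an arrow from strand $3$, note that $s(z)$ inherits the finiteness property (R1) in slot $2$, and so has it in slot $1$ as well by (Q4). Finally, poles along $z_1=z_2$ come only from arrows between strands $1$ and $2$, and these contribute finitely many matrix entries.
\end{proof}

The next lemma says that multiplying two vectors corresponds to doubling a strand.

\begin{lem}\label{fusion}
For $\Gamma\in\A_2$ we have, with coefficients expanded in $R((w))((z))$,
\begin{align*}
\<\Gamma\>(w)\,(Y(z)\otimes 1)&=(Y(z)\otimes 1)\,\<\Gamma^{12,3}\>(w+z,w,0),\\
\<\Gamma\>(w)\,(1\otimes Y(z))&=(1\otimes Y(z))\,\<\Gamma^{1,23}\>(w,z,0).
\end{align*}
\end{lem}

\begin{proof}
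Suppose that a strand placed at the point $x$ has input $Y(a,z)b$. Regard it as two strands, one carrying $a$ at $x+z$ and one carrying $b$ at $x$. We move $Y(z)$ past the endpoints in time order. At each step the expression is a finite sum of Laurent series in $z$, and the next operation is applied to it coefficientwise.

By (\ref{f1}), a tail on this strand becomes the sum of a tail on $a$, producing $\xi_z$ in place of $\xi$, and a tail on $b$. Suppose that the arrow is a loop. By (\ref{f2}) and (\ref{f3}), its head becomes the sum of a head on $a$ and a head on $b$, with the operators prescribed for the points $x+z$ and $x$. If instead the head is on the other strand, placed at $y$, then $X_{\xi_z}(y-x)=X_\xi(y-x-z)$ is again the prescribed operator. Lastly, the head of an arrow from the other strand splits in the required way by (\ref{f4}). We thus obtain the sum over all distributions of the endpoints.
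\end{proof}

As the main result of this section we have:

\begin{thm}\label{flat}
Let $\rho$ be a flat regularization of $s$, and set $J(z)=\sum_{k\ge0}\hbar^k\<J_k\>(z)$. Then {\rm (\ref{twist})} makes $V[[\hbar]]$ a quantum vertex algebra over $R[[\hbar]]$. It is a quantization of $(V,s)$, with the same $\vac$ and $T$.
\end{thm}

\begin{proof}
We have $J(z)=1-\frac{\hbar}{2}s(z)+\cdots$, so $S(z)=1+\hbar s(z)+\cdots$. Clearly $S^{21}(-z)S(z)=1$. By Lemma \ref{eval}(c) and $\varepsilon_iJ=1$, the operator $J(z)$ fixes $\vac\otimes v$ and $v\otimes\vac$. This gives the vacuum axioms and shows that $T$ is unchanged. Lemma \ref{eval}(b) gives (Q3) and also
$$TY_\hbar(z)-Y_\hbar(z)T^2=Y(z)J(z)T^1=Y(z)\big(T^1J(z)+J'(z)\big)=\tfrac{d}{dz}Y_\hbar(z).$$

In the rest of the proof, elements of $\hat\A_3$ stand for their values, with a factor $\hbar$ for each arrow. By Proposition \ref{gauge} and Lemma \ref{eval}(a), for $\{i,j,k\}=\{1,2,3\}$ we may put
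$$K_{ijk}=J^{ij,k}J^{i,j}=J^{i,jk}J^{j,k}.$$
Then $K_{jik}=K_{ijk}S^{ij}$ and $K_{ikj}=K_{ijk}S^{jk}$. Computing $K_{123}^{-1}K_{321}$ in two ways gives the quantum Yang-Baxter equation. By Lemma \ref{fusion},
\begin{align*}
S(w)(Y_\hbar(z)\otimes 1)&=(Y(z)\otimes 1)(J^{12,3})^{-1}J^{3,12}J^{1,2}=(Y_\hbar(z)\otimes 1)K_{123}^{-1}K_{312}\\
&=(Y_\hbar(z)\otimes 1)S^{23}(w)S^{13}(w+z).
\end{align*}

It remains to prove (Q2) modulo a given power of $\hbar$. Put $z_3=0$, and write $K_{213}(a\otimes b\otimes c)=\sum a'\otimes b'\otimes c'\otimes f$. By Lemma \ref{fusion} and $K_{123}S^{12}=K_{213}$, the two sides of (Q2) for $Y_\hbar$ are
$$\sum (z_1-z_2)^kf\,Y(a',z_1)Y(b',z_2)c'\quad\text{and}\quad \sum (z_1-z_2)^kf\,Y(b',z_2)Y(a',z_1)c',$$
with $f$ expanded in $R((z_1))((z_2))$ and in $R((z_2))((z_1))$, respectively. They agree once $k$ is at least the order of the pole of $f$ along $z_1=z_2$ plus the order of locality of $a'$ and $b'$. By Lemma \ref{eval}(d), one value of $k$ works for all $c$.
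\end{proof}

\section{Quantization and dequantization}

In this section, we construct a regularization of an arbitrary classical $r$-matrix and make it flat by adjoining a variable. This yields a quantization, which we then show to be invertible.

Let $R=\C[t]/(t^m)$, and let $(V,s)$ be a quasiclassical vertex algebra over $R$ such that $V/tV$ satisfies (H). Fix $\chi$ as in Lemma \ref{H}(c). For an operator $A$ on $V^{\otimes n}$, let $\tau_iA$ be the operator in the remaining slots obtained by putting $\vac$ in slot $i$, applying $A$, and applying $\chi$ in slot $i$. We let $\tau_iA$ act as the identity in slot $i$, and set $\pi_iA=A-\tau_iA$. By Lemma \ref{H}(a), if $A$ implements $0$ in slot $i$, then $\pi_iA=0$.

\begin{lem}\label{rho}
There is a unique regularization $\rho$ of $s$ with $\tau_1\rho=0$. It satisfies $\pi_1\pi_2\CYB(\rho)=0$.
\end{lem}

\begin{proof}
For $v\in V$, write $s(z)(a\otimes v)=\sum_iX_i(z)a\otimes e_i$, where $\{e_i\}$ is a basis of $V$. All but finitely many of the pseudo-derivations $X_i$ kill a finite set of generators, and so are zero. They all vanish if $v=\vac$, by (Q4). By Lemma \ref{H}, each pseudo-derivation $X$ is implemented by a unique $\xi_X$ with $\chi(\xi_X\vac)=0$. So we must put $\delta(v)=\sum_i\xi_{X_i}\otimes e_i$, and then (R1) and (R3) hold.

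The linear map $X\mapsto\xi_X$ commutes with $\ad T$, because $\chi T=0$ and $T\vac=0$. Apply it in slot $1$ to the identity $[T^1+T^2,s]=0$, and to the statement that $s(w)$ implements $s(w-z)=e^{zT^1}s(w)e^{-zT^1}$ in slot $2$. This gives (R2) and (R4).

As $\CYB(s)=0$, Lemma \ref{descent} shows that $\pi_2B(x)=0$. By the same lemma, $\pi_2\CYB(\rho)$ implements $0$ in slot $1$, and so it is killed by $\pi_1$.
\end{proof}

In general $\rho$ is not flat. To describe the anomaly, set $\Omega=\rho+\rho^{21}$, so that $\tau_1\Omega=\tau_2\Omega=0$. Given an operator $A$ and a slot $i$, let $A^{(0)}$ be $A$ with slot $i$ moved to a new slot $0$. Define
$$\Delta_iA=A^{(0)}+A,\qquad D_iA=\tau_0[A^{(0)},\Omega^{0i}].$$
The map $\Delta_i$ is injective, the $D_i$ commute with each other, and $\tau_iD_i=0$. By (R2) and $\tau_0[T^0,\cdot\,]=0$, each $D_i$ commutes with every $\ad T^j$. We call slot $i$ of $A$ {\em stable} if
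$$\pi_0\pi_i[\Delta_iA,\Omega^{0i}]=0.$$
Stability of slot $i$ is preserved by operations in the other slots, such as multiplication by an operator, $\tau_j$ and $D_j$.

\begin{lem}\label{D}
\begin{itemize}
\item[\rm (a)] Slot $i$ of $A$ is stable if and only if $[\Delta_iA,\Omega^{0i}]=\Delta_iC$ for some $C$. In this case $C=D_iA$.
\item[\rm (b)] Suppose that $A$ and $B$ share only slot $i$, which is stable for both. Then it is stable for $[A,B]$, and $D_i[A,B]=[D_iA,B]+[A,D_iB]$.
\item[\rm (c)] If $A$ is $\rho$, $\rho_z$ or $s(z)$, then both slots of $D_1^pD_2^qA$ are stable for all $p,q\ge0$.
\item[\rm (d)] Suppose that $A$ implements $A'(z)$ in slot $i$, which is stable for both. Then $D_jA$ implements $D_jA'(z)$ in slot $i$, for every $j$.
\item[\rm (e)] $\CYB(\rho)=D_3\rho^{13}-(D_2+D_3)\rho^{23}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $M=[\Delta_iA,\Omega^{0i}]$. Then $\tau_0M=D_iA$, $\tau_iM=(D_iA)^{(0)}$ and $\tau_0\tau_iM=0$. Hence $\pi_0\pi_iM=M-\Delta_iD_iA$. On the other hand, $\pi_0\pi_i$ kills every $\Delta_iC$.

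(b) We have $\Delta_i[A,B]=[\Delta_iA,\Delta_iB]$. Now use the Jacobi identity and (a).

(c) We have
\begin{align*}
[\Omega^{12},\rho^{13}+\rho^{23}]&=\CYB(\rho)+\CYB(\rho)^{213},\\
[\rho^{12}+\rho^{13},\Omega^{23}]&=\CYB(\rho)+\CYB(\rho)^{132}.
\end{align*}
By Lemma \ref{rho}, $\pi_1\pi_2$ kills the first expression. The second is killed by $\pi_1\pi_2\pi_3$ and fixed by $\pi_1$, so it is killed by $\pi_2\pi_3$. Thus both slots of $\rho$, and hence of $\Omega$, are stable. The same holds for $\rho_z$, which by (R2) is obtained from $\rho$ by a conjugation in either slot. Since
$$s(z)(a\otimes v)=e^{-zT^1}[\rho,Y(a,z)\otimes1](\vac\otimes v),$$
slot $2$ of $s(z)$ is stable, and so is slot $1$ by (Q4). Finally, for any $A$, the operator $D_iA$ is obtained from $\Omega^{0i}$ by operations outside slot $i$. So its slot $i$ is stable.

(d) This is clear for $j\neq i$. For $j=i$, we first show that $\Omega$ is a derivation of the vertex algebra $V\otimes V$. By (\ref{f1})--(\ref{f3}),
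$$\rho\,(Y(z)\otimes Y(z))=(Y(z)\otimes Y(z))\big(\rho^{13}+s^{23}(-z)+s^{14}(z)+\rho^{24}\big).$$
When we add the flipped identity, the four terms with $s$ cancel by (Q4). This proves the claim.

Now treat slots $0$ and $i$ as a single slot carrying $V\otimes V$. There $\Delta_iA$ implements $\Delta_iA'(z)$. By the commutator rule and (a), $\Delta_iD_iA$ implements $\Delta_iD_iA'(z)$. Evaluate this identity on the product of $\vac\otimes a$ and $\vac\otimes b$, and apply $\chi$ in slot $0$. The terms acting in slot $0$ vanish because $\tau_iD_i=0$ and $\chi T=0$. What remains is the assertion.

(e) By Lemma \ref{rho} and $\tau_1\rho=\tau_2\rho=0$,
$$\CYB(\rho)=(\tau_1+\tau_2-\tau_1\tau_2)\CYB(\rho)=\tau_1[\rho^{12},\rho^{13}]+\tau_2[\rho^{12},\rho^{23}].$$
Since $\rho(V\otimes\vac)=0$, we have $\tau_2[\rho^{12},\rho^{32}]=0$, and so $D_3\rho^{13}=\tau_2[\rho^{12},\rho^{23}]$. Using this formula with the slots renamed, we also get
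$$D_2\rho^{23}=\tau_1[\rho^{13},\rho^{12}+\rho^{21}]=-\tau_1[\rho^{12},\rho^{13}]-D_3\rho^{23}.$$
These three equations give (e).
\end{proof}

Fix $N\ge1$ and put $R'=R[\lambda]/(\lambda^N)$. Let $V^\sharp=V\otimes R'[u]$, with $Y$ extended $R'[u]$-bilinearly. We regard $V^\sharp$ as a vertex algebra over $R'$, so that its $n$-th tensor power is $V^{\otimes n}\otimes R'[u_1,\dots,u_n]$. Set $\Theta=\exp(\lambda\sum_iu_iD_i)$ and
\begin{equation}\label{sharp}
s^\sharp(z)=\lambda\,\Theta s(z),\qquad \rho^\sharp=\lambda\,\Theta\rho+\frac{\partial}{\partial u_2}.
\end{equation}

\begin{prop}\label{cancel}
The map $s^\sharp$ satisfies {\rm (Q3), (Q4)} and {\rm (Q6)} with $h=0$, and $\rho^\sharp$ is a flat regularization of $s^\sharp$.
\end{prop}

\begin{proof}
By their definition, the $D_i$ preserve the space of maps $V\otimes V\to V\otimes V\otimes R((z))$. They also preserve (R1). This is clear for $D_1$, and if $A$ satisfies (R1), then so does $D_2A=\tau_0(A^{10}\rho^{02})$. Condition (Q4) holds by the symmetry of $\Theta$. Conditions (Q3) and (R2) hold because $\Theta$ commutes with $\ad T^j$. Lemma \ref{D}(c),(d) and the $u$-linearity of $Y$ give (Q6), (R3) and (R4) for the pair $\Theta s$, $\Theta\rho$. The extra term $1\otimes\partial/\partial u$ is a regularization of $0$, as $\partial/\partial u$ is a derivation of $V^\sharp$. So $\rho^\sharp$ is a regularization of $s^\sharp$.

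By Lemma \ref{D}(b),(c), we have $\CYB(\Theta\rho)=\Theta\,\CYB(\rho)$. Also $[\partial/\partial u_i,\Theta A]=\lambda\Theta D_iA$ for an operator $A$ on $V^{\otimes 3}$. Therefore
$$\CYB(\rho^\sharp)=\lambda^2\,\Theta\big(\CYB(\rho)+D_2\rho^{23}+D_3\rho^{23}-D_3\rho^{13}\big),$$
which is zero by Lemma \ref{D}(e).
\end{proof}

\begin{thm}\label{quant}
Let $(V,s)$ be a quasiclassical vertex algebra over $R=\C[t]/(t^m)$ such that $V/tV$ satisfies {\rm (H)}. Then $(V,s)$ has a quantization $Q(V,s)$ on $V[[\hbar]]$, of the form {\rm (\ref{twist})} and with the same $\vac$ and $T$. The construction $Q$ commutes with isomorphisms and with reduction modulo powers of $t$.
\end{thm}

\begin{proof}
Evaluate diagrams on $V^\sharp$ by means of (\ref{sharp}). The operator $s^\sharp$ commutes with $u_1$ and $u_2$, while $[\rho^\sharp,u_1]=0$ and $[\rho^\sharp,u_2]=1$. Moving $u$ along strand $i$, we obtain
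$$[\<\Gamma\>,u_i]=\<\partial_i\Gamma\>.$$
By Proposition \ref{gauge}, each $\<J_k\>$ therefore commutes with $u_1$ and $u_2$. So the quantum vertex algebra structure on $V^\sharp[[\hbar]]$ given by Theorem \ref{flat} descends to the quotient by $u$.

Give $V$ degree $0$, $\lambda$ degree $1$, and $u$ degree $-1$. Both operators in (\ref{sharp}) have degree $1$, so $\<J_k\>$ has degree $k$. Hence for $k<N$ its reduction modulo $u_1,u_2$ is $\lambda^kJ_k(z)$, where $J_k(z):V\otimes V\to V\otimes V\otimes R((z))$ does not depend on $N$. Put $J(z)=\sum_k\hbar^kJ_k(z)$, and note that $J_1(z)=-\frac12s(z)$. The maps (\ref{twist}) satisfy the axioms, written in terms of $S$, after the substitution $\hbar\mapsto\lambda\hbar$. So they satisfy them modulo $\hbar^N$. As $N$ is arbitrary, they define a quantization of $(V,s)$.

We next show that $J(z)$ does not depend on $\chi$. Let $\chi'$ be another choice, and mark the objects built from it with a prime. By Lemma \ref{rho}, $\rho'=\rho+1\otimes\theta$, where $\theta=-\tau_1'\rho$. The operator $\theta$ is stable, since it is obtained from $\rho$ by an operation in the other slot. We have $\Omega'=\Omega+\theta\otimes1+1\otimes\theta$. By Lemma \ref{D}(a), in a stable slot of any $A$ we get $D'A=DA+[A,\theta]$, where we omit the index of the slot. Define an invertible $R'[u]$-linear operator $g$ on $V^\sharp$ by
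$$\frac{dg}{du}=-\lambda\, g\cdot e^{\lambda uD}\theta,\qquad g|_{u=0}=1.$$
In a stable slot, put $\varphi(A)=g\,(e^{\lambda uD}A)\,g^{-1}$. Lemma \ref{D}(b) gives $\frac{d}{du}\varphi(A)=\lambda\varphi(D'A)$, and hence $\varphi(A)=e^{\lambda uD'}A$. Also
$$g\,\frac{\partial}{\partial u}\,g^{-1}=\frac{\partial}{\partial u}+\lambda\varphi(\theta).$$
Thus conjugation by $g\otimes g$ carries the pair (\ref{sharp}) for $\chi$ to the pair for $\chi'$. It then does the same for each $\<J_k\>$. Since $g\equiv1$ modulo $u$, the two choices give the same $J_k(z)$.

Finally, $\chi$ can be transported along an isomorphism or reduced modulo a power of $t$, and every step of the construction commutes with these operations. This proves the last assertion.
\end{proof}

Let $y$ be a quasiclassical vertex algebra over $\C[[t]]$ whose reduction modulo $t$ satisfies (H). Apply Theorem \ref{quant} modulo each $t^m$, and then set $t=\hbar$. In the limit we obtain a quantum vertex algebra $\mathcal{Q}(y)$ over $\C[[\hbar]]$, on the same underlying module as $y$. The following is the main result of the paper.

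\begin{thm}\label{main}
Let $W$ be a topologically free $\C[[\hbar]]$-module. Then $\mathcal{Q}$ is a bijection between
\begin{itemize}
\item[\rm (i)] the quasiclassical vertex algebra structures on $W$ over $\C[[\hbar]]$ for which $W/\hbar W$ satisfies {\rm (H)}, and
\item[\rm (ii)] the quantum vertex algebra structures on $W$ for which $W/\hbar W$ satisfies {\rm (H)}.
\end{itemize}
The structures $y$ and $\mathcal{Q}(y)$ are related by {\rm (\ref{twist})} and induce the same quasiclassical structure on $W/\hbar W$. A $\C[[\hbar]]$-linear map is an isomorphism $y\to y'$ if and only if it is an isomorphism $\mathcal{Q}(y)\to\mathcal{Q}(y')$.
\end{thm}

\begin{proof}
Let $x$ be a structure as in (ii). Write $W=U[[\hbar]]$ with the vacuum vector in $U$; all structures below have this vacuum vector. As in Definition \ref{defq}, we record a structure by the pair $(Y,s)$, where $S=1+\hbar s$ in the quantum case. We claim that for each $m\ge1$ there is a unique quasiclassical structure $y_m$ on $U[t]/(t^m)$, satisfying (H) modulo $t$, such that
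$$Q(y_m)|_{t=\hbar}\equiv x\pmod{\hbar^m}.$$
For $m=1$, $y_1$ is the reduction of $x$. Assume the claim for $m$, and put $\Lambda=\C[t,\hbar]/(t,\hbar)^{m+1}$. The ideal $(t^m)$ of $\Lambda$ is one-dimensional, and
\begin{equation}\label{ideals}
(t^m)\cap(t-\hbar)=0,\qquad (t^m)\cap(\hbar)=0.
\end{equation}
Now $Q(y_m)$ gives an $\hbar$-quantum vertex algebra over $\Lambda/(t^m)$, and $x$ gives one over $\Lambda/(t-\hbar)=\C[\hbar]/(\hbar^{m+1})$. They agree over the common quotient $\C[\hbar]/(\hbar^m)$. By (\ref{ideals}), $\Lambda$ is the fiber product of these two rings over that quotient. So the two pairs $(Y,s)$ are the reductions of a unique pair $G$ on $U\otimes_\C\Lambda$. This pair satisfies (Q1)--(Q6) with $h=\hbar$, since both of its reductions do; in (Q2) we take the larger of the two exponents.

Let $y_{m+1}$ be the reduction of $G$ modulo $\hbar$. It is a quasiclassical structure over $\C[t]/(t^{m+1})$, and it reduces to $y_m$. Over $\Lambda$, the structures $Q(y_{m+1})$ and $G$ agree modulo $t^m$ and modulo $\hbar$. By (\ref{ideals}) they are equal. Setting $t=\hbar$ shows that $y_{m+1}$ has the required property. Conversely, any $y_{m+1}$ with this property reduces to $y_m$, by the uniqueness of $y_m$. Then $Q(y_{m+1})=G$ over $\Lambda$, and so $y_{m+1}$ is the reduction of $G$ modulo $\hbar$. This proves the claim.

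The limit of the $y_m$ is the unique preimage of $x$, so $\mathcal{Q}$ is bijective. The second assertion holds by construction. For the last one, let $f$ be a linear isomorphism, and let $f_*$ denote transport of structure. By Theorem \ref{quant}, $\mathcal{Q}(f_*y)=f_*\mathcal{Q}(y)$. As $\mathcal{Q}$ is injective, $f_*y=y'$ if and only if $f_*\mathcal{Q}(y)=\mathcal{Q}(y')$.
\end{proof}

Together with Proposition \ref{examples}, this answers the two questions of the introduction.

\begin{cor}
Let $V=\bigoplus_{n\ge0}V_{(n)}$ be a vertex operator algebra with $V_{(0)}=\C\vac$. Assume that $V$ is rational and $C_2$-cofinite, or that $V$ is finitely generated and $v_0\ne0$ for every nonzero $v\in V_{(1)}$.
\begin{itemize}
\item[\rm (a)] Every classical $r$-matrix $s$ on $V$ has a quantization, which is preserved by all automorphisms of $(V,s)$.
\item[\rm (b)] The isomorphism classes of quantizations of $(V,s)$ correspond bijectively to the isomorphism classes of deformations of $(V,s)$ as a quasiclassical vertex algebra over $\C[[\hbar]]$.
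\item[\rm (c)] Every quantum vertex algebra with classical limit $V$ is obtained from an ordinary vertex algebra over $\C[[\hbar]]$ by a twist of the form {\rm (\ref{twist})}.
\end{itemize}
\end{cor}

\end{document}
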